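# The Circular Law for Graph Matrices and the Eigenvalues of the Z-Shaped Graph Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph matrix has about $n^k$ rows but depends on only $\binom n2$ random edge variables. Cai and Potechin asked whether graph matrices obey an analogue of Girko's circular law. We prove the circular law for almost every bipartite shape. For the Z-shaped graph matrix, we show that the eigenvalues converge to a different, explicit law on the unit disk. The edge variables may be Gaussian, or they may be the signs of $G(n,\frac12)$ perturbed by noise as small as $\exp(-n^{o(1)})$.

## 1 Introduction

Graph matrices are the random matrices behind sum of squares lower bounds for planted clique, the Sherrington–Kirkpatrick model and other average case problems [BHK+, GJJ+]. Each entry is a polynomial in the edge variables of a random graph, prescribed by a fixed graph called the shape.

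Their norms are now well understood. Ahn, Medarametla and Potechin [AMP] determined them up to logarithmic factors, and Xu, Fu, Qiao and Tao [XFQT] up to constants. Singular value laws are known for some shapes. Cai and Potechin [CP20, CP22] found them for the Z-shape and its multi-layer versions. Potechin and Xu [PX] found them for a family of $n\times n$ graph matrices.

Cai and Potechin [CP20] also asked for an analogue of Girko's circular law [Gir, Bai, TV]. To our knowledge this question has remained open, even for the Z-shape. Trace powers do not settle it, because one very small singular value of $M-z$ can change the limiting distribution of the eigenvalues of $M$. This difficulty was recently overcome for polynomials in Ginibre and GUE matrices, and in Wigner matrices with bounded densities [CGH, Han1, CKM+, Han2]. It also disappears if independent noise is added to every entry [Śn, GWZ]. In all these models an $N\times N$ matrix contains order $N^2$ independent variables. A graph matrix contains only order $N^{2/k}$.

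In this paper we answer the question for almost every bipartite shape and for the Z-shape, assuming that the edge variables have a density.

### 1.1 Definitions

**Definition 1.1 (Inputs).** An *input* is a sequence of symmetric $n\times n$ matrices $G$ with zero diagonal, coupled arbitrarily for different $n$. The entries above the diagonal are independent copies of a real variable $\xi_n$ with $\mathbb E\xi_n=0$, $\mathbb E\xi_n^2=1$ and $\mathbb E e^{\xi_n^2/C}\le2$ for a constant $C$. The input is *smooth* if $\xi_n$ has a density bounded by $\exp(n^{o(1)})$.

**Definition 1.2 (Graph matrices).** A *bipartite shape* $\alpha$ is a bipartite graph with sides $U=(u_1,\dots,u_k)$ and $V=(v_1,\dots,v_k)$. We write $d$ for its number of edges and $\alpha^T$ for the shape with the sides exchanged. The matrix $M_\alpha$ is indexed by the $N=n(n-1)\cdots(n-k+1)$ tuples of $k$ distinct elements of $[n]$, and
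$$M_\alpha(A,B)=\mathbf 1[A\cap B=\emptyset]\prod_{\{u_i,v_j\}\in E(\alpha)}G_{a_ib_j}.$$
We put $M=M(G)=n^{-k/2}M_\alpha$. The *Z-shape* $\alpha_Z$ has $k=2$ and edges $u_1v_1$, $u_2v_1$, $u_2v_2$.

A *vertex separator* is a set of vertices meeting every path from $U$ to $V$.

**Definition 1.3 (Rigid shapes).** A bipartite shape is *rigid* if $U$ and $V$ are its only vertex separators of size at most $k$, and its only graph automorphism is the identity.

The first condition says that every nonempty proper subset of one side has more neighbors than elements. In particular, a rigid shape is connected and has a perfect matching.

**Remark 1.4.** The fraction of bipartite shapes which are rigid tends to $1$ as $k\to\infty$. The first condition fails with probability at most $\sum_{0<s<k}\binom ks^22^{-s(k-s)}$, and the second holds by the usual argument for random graphs [ER]. One example is $K_{5,5}$ without the edges $u_1v_1,u_1v_2,u_1v_3,u_2v_2,u_3v_3,u_3v_4,u_4v_5$.

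**Definition 1.5 (Radial profiles).** Let $y$ be a real random variable with $\mathbb Ey^2=1$ and no atom at $0$. For $F\in(0,1)$, let $s>0$ solve $\mathbb E\frac{s^2}{s^2+y^2}=F$, and put $\varrho_y(F)=s\sqrt{(1-F)/F}$.

Note that $\varrho_y(F)^2$ is the mean of $y^2$ under the weight $(s^2+y^2)^{-1}$. Hence $\varrho_y$ increases from $(\mathbb Ey^{-2})^{-1/2}$ to $1$, strictly unless $|y|$ is constant.

### 1.2 Our results

**Theorem 1.6 (Circular law).** *Let $\alpha$ be rigid and let the input be smooth. With probability $1$, the empirical distribution of the eigenvalues of $n^{-k/2}M_\alpha$ converges weakly to the uniform distribution on the unit disk.*

**Theorem 1.7 (The Z-shape).** *Let the input be smooth. Assume that $\xi_n$ is symmetric, that $\mathbb P(|\xi_n|\le t)\le Ct$ for all $t>0$, and that $\xi_n\to\xi$ in law. Let $x=x_1x_2$ be the product of two independent semicircular variables of variance $1$. With probability $1$, the empirical distribution of the eigenvalues of $\frac1nM_{\alpha_Z}$ converges weakly to a rotation invariant law. For $0<F<1$, this law gives mass $F$ to the centered disk of radius $\varrho_\xi(F)\varrho_x(F)$.*

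Both theorems apply to Gaussian inputs. They also apply to the signs of $G(n,\frac12)$ after adding Gaussian noise of size, say, $n^{-\log n}$ to each edge variable. In that case $\varrho_\xi=1$, and the limit for the Z-shape gives mass
$$F=\int_{-2}^2\frac{2s}{s+\sqrt{s^2+4t^2}}\,\frac{\sqrt{4-t^2}}{2\pi}\,dt\qquad\text{to the disk of radius}\qquad r=s\sqrt{\frac{1-F}F}\qquad(s>0).$$

By [CP20], this matrix has the same singular value law as a product of two independent Ginibre matrices. The eigenvalue laws differ: the product has $F=r$ [OS], while here $F=o(r)$ as $r\to0$.

**Remark 1.8.** We do not prove these theorems for exact $\pm1$ inputs. Smoothness is used only in Lemma 2.6. We also do not treat other shapes, such as Z-shapes with three or more layers.

### 1.3 Proof overview and paper outline

We must find the limit of $\frac1N\log|\det(M-z)|$. In Sections 3 and 4, we compute it with the very small singular values discarded.

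To control the discarded values, we construct one input $G'$ for which $M(G')-z$ is well invertible, and which differs from $G$ at only $n^{1-c}$ vertices. The determinant has low degree along the line from $G$ to $G'$, so it cannot be much smaller at a typical $G$ than at $G'$. This reduction is in Section 2. The plan of building one good perturbation step by step and then using holomorphy is due to Sjöstrand [Sj], for differential operators with random potentials. A holomorphic deformation is also central to [CKM+].

The main work is to construct $G'$, since we may change only edge variables and not entries of $M$. In Section 5, we attach weighted graphs called wires to $G$. Roots of unity cancel every low order walk except those which run along a wire from end to end. In Section 6, we show that one wire removes a fraction $n^{-o(1)}$ of the small singular values, however few remain. Thus $n^{o(1)}$ wires remove all of them.

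## 2 Techniques

### 2.1 Notation and norm bounds

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. We fix $z\ne0$ and put $r=|z|$. Constants may depend on $\alpha$, $z$ and the constants of the input.

We write $X\prec Y$ if $\mathbb P(|X|>n^\epsilon Y)\le n^{-p}$ for all $\epsilon,p>0$ and large $n$. By the Borel–Cantelli lemma, $|X|\le n^{o(1)}Y$ then holds almost surely. Our variables have polynomially bounded moments whenever we take their expectations, so these bounds pass to expectations.

We need the norm bound of [AMP] in the following form.

**Lemma 2.1.** *Let $\beta$ be a shape with vertex set $U\cup V$, where now $U$ and $V$ may overlap and edges are arbitrary. Its graph matrix is defined by injective labelings of the vertices, and each edge carries the weight $G_{ab}$ or $G_{ab}^2-1$. If $s$ is the minimum size of a vertex separator, then $\|M_\beta\|\prec n^{(|U\cup V|-s)/2}$.*

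*Proof.* By averaging over random colorings of $[n]$, it suffices to treat labelings in which each vertex of $\beta$ has its own color. Expand $\mathbb E\operatorname{tr}(M_\beta M_\beta^T)^p$. By Menger's theorem there are $s$ disjoint paths from $U$ to $V$, each a vertex of $U\cap V$ or a single edge. A vertex of $U\cap V$ receives one label. An edge gives a closed walk of length $2p$ in which every edge is repeated, so it receives at most $p+1$ labels. Each other vertex receives at most $p$ labels. The trace is therefore $O_p(n^{p(|U\cup V|-s)+s})$. ∎

Also, $\|M\|_2^2/N$ is almost surely bounded. To see this, truncate the entries of $G$ at $\log n$ and apply the bounded differences inequality, exposing one vertex at a time.

### 2.2 Regular sequences of matrices

For a square matrix $Y$ with singular values $\sigma_i$, put $\mathcal L(Y)=\sum_i\log\max(\sigma_i,1/n)$. Consider a sequence of matrices $Y$ of size $\Theta(n^k)$ and norm $n^{O(1)}$. We call it *regular with value $u$* if:

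1. $n^{-k}\mathcal L(Y)\to u$.
2. For every $a>0$ there is $b>0$ such that, for large $n$, at most $n^{k-b}$ singular values are below $n^{-a}$.

**Lemma 2.2.** *Let $c>0$. Regularity and the value are preserved by perturbations of rank at most $n^{k-c}$ and polynomial norm, by deleting at most $n^{k-c}$ rows and columns, and by perturbations of norm at most $n^{-c}$. Products and direct sums of regular sequences are regular, and the values add.*

*Proof.* By interlacing, a change of rank $j$ alters the counting function of the singular values by at most $j$. It therefore alters $\mathcal L$ by $O(j\log n)$. This proves the first two claims. It also lets us raise all singular values below $n^{-a}$ to $n^{-a}$, for any small $a$. After this, $\mathcal L=\log|\det|$ for all the matrices involved, and the other claims follow. ∎

If $Y$ has size $N'$, put $\phi_Y(\eta)=\frac1{N'}\sum_i\frac{\eta}{\eta^2+\sigma_i^2}$.

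**Lemma 2.3.** *Suppose that $N'/n^k$ has a positive limit, $\|Y\|\le n^{O(1)}$, and $\frac1{N'}\sum\sigma_i^{1/4}$ is bounded. Suppose that $\phi_Y(\eta)\le C$ for $\eta\ge n^{-a}$ and that $\phi_Y(\eta)\to\phi(\eta)$ for each $\eta>0$. Then $Y$ is regular and $\mathcal L(Y)/N'\to U_0$, where $\partial_\eta U_\eta=\phi$ and $U_\eta-\log\eta\to0$ as $\eta\to\infty$.*

*Proof.* For $\eta\ge n^{-a}$, at most $2C\eta N'$ singular values are below $\eta$. The function $\frac1{2N'}\sum\log(\eta^2+\sigma_i^2)$ has derivative $\phi_Y$ and equals $\log\eta+O(\eta^{-1/4})$. At $\eta=n^{-a}$ it is $\mathcal L(Y)/N'+o(1)$. Apply dominated convergence. ∎

### 2.3 Proving Theorems 1.6 and 1.7 via logarithmic potentials

The two key results are as follows. Both hold under the assumptions of either Theorem 1.6 or Theorem 1.7, without smoothness. Let $\nu$ be the claimed limit law. Given $n_0\le n$, let $M_0$ be the submatrix of $M$ indexed by tuples from $[n_0]$.

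**Theorem 2.4.** *There is a function $u$ with $\Delta u=2\pi\nu$ such that, for each $z\neq0$, almost surely $M-z$ is regular with value $u(z)$. Moreover, there is $b\in(0,\frac12)$, depending only on $\alpha$, with the following property. For any deterministic $n_0\in[n/2,n]$, almost surely for large $n$, at most $n^{k-b}$ singular values of $M_0-z$ are below $1/n$.*

**Theorem 2.5.** *There is $c>0$ such that for each $z\ne0$, almost surely for large $n$, there is a complex symmetric matrix $G'$ with zero diagonal satisfying*
$$\sigma_{\min}(M(G')-z)\ge\exp(-n^{o(1)}).$$
*Its entries have modulus at most $n$, and it agrees with $G$ outside the last $n^{1-c}$ rows and columns.*

The next lemma transfers this bound to $G$.

**Lemma 2.6.** *Let the input be smooth and let $f$ be a nonzero polynomial of degree $n^{O(1)}$ in the edge variables. There is $\theta=\exp(-n^{o(1)})$ such that, with probability $1-O(n^{-2})$, we have $|f(G+H)|\le e|f(G)|$ for all complex $H$ of Euclidean norm at most $\theta$.*

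*Proof.* Let $p=\deg f$ and let $\lambda\ge1$ bound the density. If a univariate polynomial $g$ of degree at most $p$ satisfies $|g'(t)|>T|g(t)|$, then $t$ is within $p/T$ of a root. For $t=\xi_n$ this has probability at most $2\lambda p^2/T$.

The same holds for vector valued polynomials, with twice the bound. Indeed, if $|v|>T|w|$ and $\gamma$ is a standard complex Gaussian functional, then $|\gamma(v)|>T|\gamma(w)|$ with probability at least $\frac12$. This is because $|\gamma(v)|^2-T^2|\gamma(w)|^2$ is a Hermitian form in $\gamma$ of rank at most two and positive trace.

Let $F_j$ be the tensor of $j$th derivatives of $f$ at $G$. Take $T=\lambda n^C$, and a union bound over $j\le p$ and the edge variables. With probability $1-O(n^{-2})$, we get $|F_{j+1}|\le nT|F_j|$ for all $j$. Taylor's formula then gives $|f(G+H)|\le|f(G)|e^{nT|H|}$. ∎

*Proof of Theorems 1.6 and 1.7.* Let $f(G)=\det(M(G)-z)$. This polynomial is nonzero, since $f(0)=(-z)^N$. Theorem 2.4 gives
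$$\log|f(G)|\le\mathcal L(M-z)=(u(z)+o(1))N.$$

Take $G'$ from Theorem 2.5. The matrices $M(G')$ and $M(G)$ differ in $O(n^{k-c})$ rows and columns, so $M(G')-z$ is regular with value $u(z)$. A polynomially small fraction of its singular values are below $1/n$, and all are at least $\exp(-n^{o(1)})$. Hence $\log|f(G')|=(u(z)+o(1))N$.

The polynomial $g(w)=f(G+w(G'-G))$ has degree $O(n^{k-c})$. By Lemma 2.6, $|g|\le e|f(G)|$ on a disk about $0$ of radius $\theta'=\exp(-n^{o(1)})<1$. The maximum principle, applied to $g(w)/w^{\deg g}$ outside this disk, gives
$$|f(G')|=|g(1)|\le e|f(G)|\,\theta'^{-\deg g}=|f(G)|e^{o(N)}.$$
So $\frac1N\log|\det(M-z)|\to u(z)$ almost surely.

By Fubini's theorem, almost surely this holds for almost every $z$. These functions of $z$ are subharmonic, and they are locally uniformly bounded above because $\|M\|_2^2/N$ is bounded. They therefore converge in $L^1_{\rm loc}$ [Hör, Theorem 4.1.9]. Taking Laplacians proves both theorems. ∎

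## 3 Analyzing the singular values of $M-z$ for rigid shapes

### 3.1 Gluing two copies of a shape

Let $\alpha$ be rigid, and let $\alpha'$ be a copy of $\alpha$ or $\alpha^T$ with sides $U',V'$. Identify a set $I$ of vertices of $\alpha$ with distinct vertices of $\alpha'$. Either delete each doubled edge or give it the weight $G_{ab}^2-1$. We call the result, with sides $U\cup U'$ and $V\cup V'$, a *gluing*. It is *trivial* if $\alpha'$ is a copy of $\alpha$, every vertex is identified with its own copy, and all edges are deleted.

**Lemma 3.1.** *If $\beta$ is a nontrivial gluing and $I$ meets both $U$ and $V$, then $\|M_\beta\|\prec n^{k-1/2}$.*

*Proof.* The shape $\beta$ has $4k-|I|$ vertices. By Lemma 2.1, it suffices to show that $|T|+|I|>2k$ for every separator $T$ of $\beta$.

Split $I\setminus T$ into $I_L\subseteq U\cup U'$ and $I_R\subseteq V\cup V'$. These sets are disjoint, since $T$ contains every vertex lying on both sides. Let $T_1$ and $T_2$ be the parts of $T$ in $\alpha$ and $\alpha'$.

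An edge of $\alpha$ which avoids $T$ must have been deleted, so it joins $I_L$ to $I_R$. Thus $T_1\cup I_L$ and $T_1\cup I_R$ are separators of $\alpha$. Likewise $T_2\cup I_R$ and $T_2\cup I_L$ are separators of $\alpha'$. Moreover,
$$|T_1\cup I_L|+|T_2\cup I_R|=|T_1\cup I_R|+|T_2\cup I_L|=|T|+|I|.$$

Suppose this is at most $2k$. Then each of $T_1\cup I_L$ and $T_1\cup I_R$ is $U$ or $V$. If they are equal, then $I\subseteq T_1$ lies in one side, contrary to the assumption. Otherwise $T_1=\emptyset$ and $I$ consists of all vertices. Then $T=\emptyset$, all edges are deleted, and the identification is an isomorphism sending $U$ to $U'$. Rigidity makes the gluing trivial. ∎

For a pair $e\subseteq[n]$, let $M_e=\partial M/\partial G_e$. Since $M$ is affine in $G_e$, this matrix is independent of $G_e$. Say that a matrix $B$ is *diagonal in coordinate $i$* if $B(A,A')=0$ whenever $a_i\ne a_i'$.

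**Corollary 3.2.** *Uniformly over all matrices $Y$,*
$$\Big\|\frac1d\sum_eM_eYM_e^T-\frac{\operatorname{tr}Y}NI\Big\|_2+\Big\|\sum_eM_eYM_e\Big\|_2\prec n^{-1/2}\|Y\|_2.\tag{3.1}$$
*Uniformly over all $B,B'\succeq0$, each diagonal in some coordinate,*
$$\operatorname{tr}(BMB'M^T)\prec n^{-k}\operatorname{tr}B\operatorname{tr}B'+n^{-1/2}\|B\|_2\|B'\|_2.\tag{3.2}$$
*The same bounds hold for $M^T$, and (3.2) holds for $M_0$ and $M_0^T$.*

*Proof.* The linear maps in (3.1) have matrices $\sum M_e\otimes M_e$ and $\sum M_e\otimes M_e^T$. Split these according to which indices coincide, and write $G_{ab}^2=1+(G_{ab}^2-1)$ on doubled edges. We get boundedly many terms $n^{-k}M_\beta$, where $\beta$ is a gluing and $I$ contains the differentiated edge. The trivial gluing occurs $d$ times in the first sum and never in the second. It is within $O(1/n)$ of the map $Y\mapsto(\operatorname{tr}Y/N)I$.

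In (3.2), only entries of $M\otimes M$ with $a_i=a_i'$ and $b_j=b_j'$ contribute, for fixed $i$ and $j$. So Lemma 3.1 applies again, and the trivial gluing gives the first term. ∎

### 3.2 Proof of Theorem 2.4 for rigid shapes

Let
$$H=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad \mathbf Z=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix},\qquad\mathcal R=(H-\mathbf Z-i\eta)^{-1}.$$
Write $\langle\cdot\rangle$ for the $2\times2$ matrix of normalized block traces. Both diagonal entries of $\langle\mathcal R\rangle$ equal $i\phi_{M-z}(\eta)$. Changing the edges at one vertex changes $H$ by rank $O(N/n)$. So the bounded differences inequality gives
$$\phi_{M-z}-\mathbb E\phi_{M-z}\prec n^{-1/2}\eta^{-1}.\tag{3.3}$$

Let $H_e=\partial H/\partial G_e$, so that $H=\frac1d\sum_eG_eH_e$. Counting entries gives $\|H_e\|_2^2\prec n^{k-2}$. Also $\|H_e\|\prec n^{-1/2}$. Indeed, up to diagonal factors of norm $\prec1$, the matrix $M_e$ is a sum of $2d$ submatrices of matrices $n^{-k/2}M_\beta$. Here $\beta$ is $\alpha$ without the endpoints of an edge. This shape has a perfect matching, so Lemma 2.1 gives the bound.

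Let $\mathcal R^e$ be the value of $\mathcal R$ at $G_e=0$. Insert
$$\mathcal R=\mathcal R^e-G_e\mathcal R^eH_e\mathcal R^e+G_e^2\mathcal R^eH_e\mathcal R^eH_e\mathcal R$$
into $\mathbb E\langle G_eH_e\mathcal R\rangle$. Integrate out $G_e$ in the first two terms, and then replace $\mathcal R^e$ by $\mathcal R$. Each error has three factors $H_e$, so it is $\prec\eta^{-3}\|H_e\|\|H_e\|_2^2/N$. Summing over $e$,
$$\mathbb E\langle H\mathcal R\rangle=-\frac1d\sum_e\mathbb E\langle H_e\mathcal RH_e\mathcal R\rangle+O(n^{-1/2+o(1)}\eta^{-3}).$$

Put $s=\eta+\mathbb E\phi_{M-z}(\eta)$. For $\eta\ge n^{-1/10}$, (3.1) and (3.3) now give $I=-(is+\mathbf Z)\mathbb E\langle\mathcal R\rangle+o(1)$. Hence
$$s-\eta=\frac s{r^2+s^2}+o(1).$$
The fraction is at most $1/(2r)$. Without the error, the equation reads $(1-\eta/s)(r^2+s^2)=1$, which has a unique solution $s>\eta$.

Apply (3.3) at dyadic $\eta\ge n^{-1/10}$ and at each fixed rational $\eta$. Since $\eta\phi_Y(\eta)$ is increasing, the hypotheses of Lemma 2.3 hold almost surely. Differentiation shows that
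$$U_\eta=\tfrac12\log(r^2+s^2)-\tfrac12(s-\eta)^2.$$
As $\eta\to0$ we have $s^2\to\max(1-r^2,0)$. So $u=(r^2-1)/2$ for $r\le1$ and $u=\log r$ otherwise. This is the potential of the circular law.

The bound on $\phi_{M-z}(n^{-1/10})$ is uniform over inputs with given constants and over $z$ in compact subsets of $\mathbb C\setminus\{0\}$. So it applies to the graph matrix on $[n_0]$, with $z$ rescaled. This gives the last claim with $b=1/20$. ∎

## 4 Analyzing the singular values of $M-z$ for the Z-shape

### 4.1 Reducing to a diagonal perturbation

Let $X=G/\sqrt n$, $X_1=X\otimes I$ and $X_2=I\otimes X$. Let $D$ be the diagonal matrix with entry $G_{pq}$ at $(p,q)$. Let $S$ swap the two coordinates, and let $\Pi$ project onto pairs with $p\ne q$. Then $M^T=SMS$, and
$$\|M-\Pi X_1DX_2\Pi\|\prec n^{-1/2}.\tag{4.1}$$
Indeed, the difference consists of the entries with $a_1=b_2$. These form the graph matrix of a triangle whose minimum separator has size $2$.

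Eliminate either diagonal block of $\left(\begin{smallmatrix}z&X_1\\DX_2&I\end{smallmatrix}\right)$. The triangular factors have determinant $1$, and they and their inverses have norm $\prec1$. So by Lemma 2.2, we may replace $M-z$ by $D(X\otimes X)-z$.

Now delete the pairs $(p,p)$ and split into the two eigenspaces of $S$. Each part is indexed by unordered pairs and equals $D(A-zD^{-1})$, where $D=\operatorname{diag}(G_e)$ and
$$A(ab,cd)=X_{ac}X_{bd}\pm X_{ad}X_{bc}.$$
By the assumption on $\mathbb P(|\xi_n|\le t)$ and Chebyshev's inequality, almost surely:

- $D$ is regular with value $\frac12\mathbb E\log|\xi|$;
- $\|D^{-1}\|\le n^4$ for large $n$;
- the average of $|G_e|^{-1/4}$ is bounded.

As $\sum\sigma_i^{1/4}$ is subadditive, it remains to check the hypotheses on $\phi_Y$ in Lemma 2.3 for $Y=A-zD^{-1}$. The bound (3.3) holds for $\phi_Y$ with the same proof.

### 4.2 The subordination equations

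We derive a finite $n$ version of the equations of [BMS]. In this subsection, $\approx$ means equality up to an error whose norm has mean square at most $n^{-c}(\eta+\eta^{-1})^C$.

Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathbf A=\sigma\otimes A$. Let $\mathbf V$ be block diagonal with $2\times2$ blocks $\mathbf V_e=-G_e^{-1}\mathbf Z$. Put $\mathcal R=(\mathbf A+\mathbf V-i\eta)^{-1}$. For $2\times2$ matrices $\omega$ with $\operatorname{Im}\omega\succ0$, define
$$g_V(\omega)=\mathbb E(\mathbf V_e-\omega)^{-1},\qquad g_A(\omega)=\mathbb E(x\sigma-\omega)^{-1},\qquad h_\bullet(\omega)=-g_\bullet(\omega)^{-1}-\omega.$$
The Schur complement formula shows that $\operatorname{Im}h_\bullet\succeq0$, and that $\|h_A(\omega)\|\le1/\eta$ when $\operatorname{Im}\omega\succeq\eta$. Taking imaginary parts bounds $g_\bullet(\omega)^{-1}$ by a polynomial in $\|\omega\|$ and $1/\eta$.

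**Lemma 4.1.** *Let $\Psi(\omega)=i\eta+h_A(i\eta+h_V(\omega))$. There is a deterministic $\omega_2$ with $\operatorname{Im}\omega_2\succeq\eta$ and $\|\omega_2\|\le\eta+C/\eta$ such that $\mathbb E\langle\mathcal R\rangle\approx g_V(\omega_2)$ and $\omega_2\approx\Psi(\omega_2)$.*

*Proof.* Let $\mathcal R^e$ be the resolvent with $\mathbf V_e$ removed and with $G_e$ set to $0$ in $\mathbf A$. It is independent of $G_e$. Put $\omega_e=-(\mathcal R^e_{ee})^{-1}$. By the Schur complement formula, $\operatorname{Im}\omega_e\succeq\eta$ and $\|\omega_e\|\le\eta+C\|X\|^4/\eta+C\|X\|^2/\eta$. Let $\omega_2=\mathbb E\omega_e$, which by symmetry does not depend on $e$.

We first show that $\omega_e\approx\omega_2$. Fix a vertex $y\notin e$. In the matrix defining $\mathcal R^e$, delete all pairs containing $y$, and let $\mathcal R'$ be the resulting resolvent. It is independent of the row $X_y$.

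The block of $A$ from the remaining pairs to the deleted pairs sends a vector $w$, viewed as a symmetric or antisymmetric matrix, to $X_ywX$, up to signs. If $w$ is independent of $X_y$, this has norm $\prec n^{-1/2}|w|$. The same holds with $G_e$ set to $0$. Apply this to the row and column of $\mathcal R'$ at $e$. The Schur complement formula gives
$$\mathcal R^e_{ee}-\mathcal R'_{ee}\prec n^{-1}\eta^{-3}.$$
Every pair other than $e$ contains such a vertex $y$. So by the Efron–Stein inequality, $\mathcal R^e_{ee}$ has variance at most $n^{-1+o(1)}\eta^{-6}$. Hence $\omega_e\approx\omega_2$.

Restoring $\mathbf V_e$ multiplies the block row $\mathcal R^e_{e\cdot}$ by $-(\mathbf V_e-\omega_e)^{-1}\omega_e$. Restoring $G_e$ in $\mathbf A$ is a perturbation of norm $\prec n^{-1/2}$. Therefore
$$\mathcal R_{e\cdot}\approx-(\mathbf V_e-\omega_2)^{-1}\omega_2\,\mathcal R^e_{e\cdot}.\tag{4.2}$$
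In particular, $\mathbb E\langle\mathcal R\rangle\approx g_V(\omega_2)$. Relation (4.2) survives multiplication by $\mathbf V_e$, because $\mathbf V\mathcal R=I-(\mathbf A-i\eta)\mathcal R$ and $\mathbf V_e(\mathbf V_e-\omega)^{-1}=I+\omega(\mathbf V_e-\omega)^{-1}$.

Put $h=h_V(\omega_2)$, $\omega_1=i\eta+h$ and $\mathbf B=(\mathbf A-\omega_1)^{-1}$. Then
$$\mathcal R=\mathbf B-\mathbf B(\mathbf V+h)\mathcal R,\qquad\mathbb E(\mathbf V_e+h)(\mathbf V_e-\omega_2)^{-1}=0.$$
Setting $G_e=0$ changes $\mathbf B$ negligibly. So (4.2) and independence give $\mathbb E[(\mathbf V+h)\mathcal R\,\gamma\,\mathbf B]_{ee}\approx0$ for every fixed $2\times2$ matrix $\gamma$. By cyclicity of the trace, $\mathbb E\langle\mathcal R\rangle\approx\mathbb E\langle\mathbf B\rangle$.

The spectrum of $X$ is within expected Kolmogorov distance $n^{-c}$ of the semicircle law [EYY]. By interlacing, the same holds for $A$ and the law of $x$. Thus $g_V(\omega_2)\approx g_A(\omega_1)$, which rearranges to $\omega_2\approx i\eta+h_A(\omega_1)$. ∎

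Both $\omega_2$ and the range of $\Psi$ lie in the convex set $\mathcal K=\{\operatorname{Im}\omega\succeq\eta,\ \|\omega\|\le\eta+C/\eta\}$. Consider its $\epsilon$-neighborhood, where $\epsilon=\eta/2$, and let $\lambda$ be the diameter of that neighborhood. By the Earle–Hamilton theorem [EH], $\Psi$ contracts its Carathéodory path metric by the factor $(1+\epsilon/\lambda)^{-1}$. On $\mathcal K$, this metric lies between $1/\lambda$ and $1/\epsilon$ times the norm distance. Hence $\Psi$ has a unique fixed point, and this point is $\approx\omega_2$.

Since $x$ and $\xi_n$ are symmetric, $\Psi$ preserves the positive multiples of $iI$. So the fixed point is $is_2I$, and $\mathbb E\phi_Y\approx\phi$, where
$$\phi=\mathbb E\frac{s_1}{s_1^2+x^2}=\mathbb E\frac{s_2}{s_2^2+r^2\xi_n^{-2}}=\frac1{s_1+s_2-\eta}.\tag{4.3}$$

### 4.3 Proof of Theorem 2.4 for the Z-shape

By (4.3), $\phi\le\mathbb E|\xi_n|/(2r)\le1/(2r)$. So $\phi_Y$ is bounded for $\eta\ge n^{-a}$, where $a$ is a small absolute constant. For fixed $\eta$, the maps $\Psi$ converge uniformly on $\mathcal K$, so we may replace $\xi_n$ by $\xi$ in (4.3). Lemma 2.3 applies, and $M-z$ is regular with value $u=\mathbb E\log|\xi|+U_0$.

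These bounds are locally uniform in $z$, so they also apply on $[n_0]$. Both $Y$ and $D$ have $O(n^{2-a})$ singular values below $n^{-a}$. By Section 4.1, $M_0-z$ then has $O(n^{2-a})$ singular values below $n^{-3a}$. This gives the last claim with $b=a/2$.

It remains to compute $\Delta u$. We have
$$U_\eta=\tfrac12\mathbb E\log(s_1^2+x^2)+\tfrac12\mathbb E\log(s_2^2+r^2\xi^{-2})-\log(s_1+s_2-\eta).$$
Indeed, (4.3) makes the right side stationary in $s_1$ and $s_2$, so its derivative in $\eta$ is $\phi$. It has the correct behavior at infinity because $s_1,s_2\sim\eta$. By stationarity again,
$$F_\eta:=r\,\partial_rU_\eta=\mathbb E\frac{r^2}{r^2+s_2^2\xi^2}=1-\phi s_2.$$
Put $F'_\eta=\mathbb E\frac{s_1^2}{s_1^2+x^2}=\phi s_1=F_\eta+\phi\eta$. Multiplying $r/s_2$, $s_2/s_1$ and $s_1$, and using Definition 1.5, we obtain
$$r=\varrho_\xi(F_\eta)\,\varrho_x(F_\eta')\sqrt{\frac{F_\eta(1-F_\eta)}{F'_\eta(1-F'_\eta)}}.$$

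As $\eta\to0$ we have $0\le F'_\eta-F_\eta\to0$. Since $\mathbb Ex^{-2}=\infty$, the function $\varrho_\xi\varrho_x$ increases strictly from $0$ to $1$. Let $F$ be a limit point of $F_\eta$.

- If $F=0$, the identity forces $r=0$, which is excluded.
- If $0<F<1$, it gives $r=\varrho_\xi(F)\varrho_x(F)<1$.
- If $F=1$, it gives $r\ge1$.

Thus $r\,\partial_ru$ is the mass that $\nu$ gives to the disk of radius $r$. As $u$ is radial, $\Delta u=2\pi\nu$. ∎

## 5 Perturbing $M$ by attaching wires

Call the vertices in $[n_0]$ *old* and the others *spare*. Let $G_0$ be $G$ with all edges at spare vertices set to $0$. Then $M(G_0)=M_0\oplus0$.

The *strip* $\alpha^j$ has layers $0,\dots,j$ of $k$ ordered vertices each. Consecutive layers are joined by a copy of $\alpha$, which we call a *piece*.

**Definition 5.1 (Wires).** A *template* $\Gamma$ is a graph whose vertices are either *inner* vertices or *terminals*. A *wire* of width $m$ puts a complex weight matrix on each edge of $\Gamma$. This matrix is indexed by $[m]$ at an inner endpoint and by $[n_0]$ at a terminal. Each wire has a *transfer matrix* $P$, indexed by old tuples. We use two kinds of wires.

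1. For rigid $\alpha$, let $\Gamma=\alpha^\ell$ for a large constant $\ell$, with the two end layers as terminals. At each end, we require disjoint sets $I_1,\dots,I_k\subseteq[n_0]$ such that all weights at the $i$th terminal are supported in $I_i$. Multiplying the weights in the $j$th piece gives a matrix $W_j$ indexed by tuples. We put $P=W_1\cdots W_\ell$.

2. For $\alpha_Z$, let $\Gamma$ be a ladder with three rungs, with a pendant edge to a terminal at each of its four corners. The four edges on the rails carry the identity matrix. The outer rungs carry the all-ones matrix. The middle rung is arbitrary, and we list its weights in a diagonal $m^2\times m^2$ matrix $\Theta$. Both pendant edges of the first rail carry an $m\times n_0$ matrix $g$, and both pendant edges of the second carry $h$. With $Q=g\otimes h$, and with the notation of Section 4.1 on the old vertices, we put
$$P=\Pi X_1D\,(Q^T\Theta Q+SQ^T\Theta QS)\,DX_2\Pi.$$

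Scalar multiples of transfer matrices are transfer matrices. In the second case $P^T=SPS$. Let $q=|E(\Gamma)|$.

**Proposition 5.2.** *Take $J\le n$ wires of width at most $m\le n$, with weights at most $n^C$ and transfer matrices $P_1,\dots,P_J$. There is a symmetric matrix $H$, with entries $n^{O(1)}$ and supported on the edges at $O(Jm)$ spare vertices, with the following property. For $|t|\le n^{-C'}$, the Schur complement of $M(G_0+tH)-z$ onto the old tuples is*
$$M_0-z+\kappa t^q(P_1+\dots+P_J)+O(n^{C'}|t|^{q+1}).$$
*Here $\kappa$ does not depend on the wires, and $|\kappa|=n^{-\Theta(1)}$.*

*Proof.* Let $\Omega$ be the group of families $(\zeta_e)_{e\in E(\Gamma)}$ of $(q+1)$st roots of unity with product $1$. For each wire and each $\zeta\in\Omega$, take a new *cluster* of spare vertices $(y,i)$. Here $y$ is an inner vertex of $\Gamma$, called the *type*, and $i\in[m]$. For each edge $e$ of $\Gamma$, add $\zeta_e$ times its weight matrix to the corresponding block of $H$. There are no edges between clusters.

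Split the tuples into old ones ($o$) and the rest ($s$). The blocks $M_{os},M_{so},M_{ss}$ have norm $O(n^{O(1)}|t|)$, and the Schur complement is
$$M_0-z+\sum_{j\ge2}z^{1-j}M_{os}M_{ss}^{j-2}M_{so}.$$
Cauchy's estimate bounds the terms of degree above $q$ in $t$, so we consider degrees at most $q$.

A term of the sum maps $\alpha^j$ to $[n]$, injectively on each piece. Let $\mathcal Y$ be the set of positions sent to spare vertices. It avoids the two end layers and meets every other layer. The degree in $t$ is the number of edges meeting $\mathcal Y$. Expanding $H$ gives each position in $\mathcal Y$ a type, and gives each edge meeting $\mathcal Y$ a *label* in $E(\Gamma)$. Fix $j$, $\mathcal Y$, the types, the labels and the old vertices.

Remove the injectivity constraints on $\mathcal Y$ by inclusion–exclusion. In each resulting term, the edges and the imposed equalities divide $\mathcal Y$ into connected classes. Each class lies in one cluster, and the sum over clusters factors over the classes.

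A class which uses each label $e$ exactly $n_e$ times contributes the factor $\sum_{\zeta\in\Omega}\prod_e\zeta_e^{n_e}$. This vanishes unless all $n_e$ are congruent modulo $q+1$. Since $1\le\sum n_e\le q$, that forces $n_e=1$ for all $e$. Hence only terms which use every label exactly once survive.

For rigid $\alpha$, Lemma A.2 shows that then $j=\ell$ and the labeling is the identity. The types are distinct, so injectivity on $\mathcal Y$ is automatic. Each cluster contributes $z^{1-\ell}n^{-k\ell/2}t^qP$, as claimed.

For $\alpha_Z$, write layer $i$ as $(p_i,p'_i)$. The strip lies in a ladder with rails $(p_i)$ and $(p'_i)$ and rungs $\{p'_i,p_{i+1}\}$. Every vertex of $\mathcal Y$ and every inner vertex of $\Gamma$ has degree $3$. So the type map is an isomorphism from $\mathcal Y$ to the inner part of $\Gamma$, and $\mathcal Y$ consists of three consecutive rungs.

These rungs meet four layers, so $j=5$. The remaining edges $p_0p_1$ and $p'_0p_1$ give the factor $X_1D$. The edges $p'_4p_5$ and $p'_4p'_5$ give $DX_2$. The zero diagonal of $G$ enforces injectivity on the old vertices. There are four isomorphisms. Two give $Q^T\Theta Q$, and the two which exchange the rails give $SQ^T\Theta QS$. ∎

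## 6 Removing the small singular values

Take $b$ from Theorem 2.4, and put
$$\delta=n^{-b/(5k)},\qquad m=\lceil\delta n\rceil,\qquad n_0=n-\lfloor\delta^{1/2}n\rfloor.$$
Fix an outcome for which Theorem 2.4 and our norm bounds hold. From now on, $\prec$ means an inequality up to a uniform factor $n^{o(1)}$. All expectations refer to auxiliary randomness.

A *right frame* of width $K\ge1$ is a matrix $R$ with $K$ orthonormal columns and $\|(M_0-z)R\|<1/n$. A *left frame* is defined in the same way using $M_0^T$. By Theorem 2.4, $K\le n^{k-b}$.

**Proposition 6.1.** *There are $\Lambda=n^{o(1)}$ and a constant $C$ such that the following holds. Let $L$ and $R$ be left and right frames of width $K$, with $L=SR$ if $\alpha=\alpha_Z$. There is a wire of width at most $2m$, with weights at most $n^C$ and $\|P\|\le1$, such that $L^TPR$ has at least $K/\Lambda$ singular values above $n^{-C}$.*

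### 6.1 Proof of Theorem 2.5

Start with $Y=M_0-z$ and $\epsilon=|\kappa|t^q$, where $t>0$ is chosen below. We repeat the following step.

Suppose $Y$ has $K\ge1$ singular values below $\epsilon$. Let $R$ and $\bar L$ be orthonormal bases of the corresponding right and left singular spaces. Our perturbations will have total norm $o(1/n)$, so $R$ and $L$ are frames. For $\alpha_Z$, they preserve the identity $Y^T=SYS$, so we may take $L=SR$.

Take $P$ from Proposition 6.1, and put $\lambda=n^{-C}$ and $\tau=\epsilon\lambda/4$. In the singular bases of $Y$, eliminate from $Y\pm\tau P$ the block of singular values at least $\epsilon$. The two Schur complements differ by $2\tau L^TPR$, up to an error of norm $4\tau^2/\epsilon=\tau\lambda$. By Weyl's inequality, one of them has at least $K/(2\Lambda)$ singular values above $\tau\lambda/2$.

The triangular factors of the elimination have inverses of norm at most $2$. So for one sign, $Y\pm\tau P$ has at most $(1-\frac1{2\Lambda})K$ singular values below $\epsilon\lambda^2/32$. Replace $Y$ by this matrix and $\epsilon$ by $\epsilon\lambda^2/32$.

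We reach $K=0$ within $J=O(\Lambda\log n)$ steps, and this bound does not depend on $t$. The final matrix is $M_0-z+\kappa t^q\sum_jP_j$, for wires with weights at most $n^C$. Its least singular value is at least $t^qn^{-O(J)}$.

There are enough spare vertices to apply Proposition 5.2. Take $t=n^{-C''J}$ with $C''$ large, and let $G'=G_0+tH$. The error in Proposition 5.2 is then negligible, so the Schur complement has least singular value at least $\exp(-n^{o(1)})$. The other diagonal block of $M(G')-z$ is $-z+o(1)$, and the off-diagonal blocks are $o(1)$. So the same bound holds for $M(G')-z$. ∎

### 6.2 Counting singular values using moments

**Lemma 6.2.** *Let $Y,Z$ be random matrices with $K$ columns and let $\Lambda\ge1$. Suppose that*
$$\operatorname{Re}\mathbb E\operatorname{tr}(Z^*Y)\ge K/\Lambda,\qquad\mathbb E\|Y\|_2^2\le\Lambda K,\qquad\mathbb E\|Z\|_4^4\le\Lambda K.$$
*With probability at least $(32\Lambda^7)^{-1}$, the matrix $Y$ has at least $K/(32\Lambda^7)$ singular values above $(2\Lambda^2)^{-1}$.*

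*Proof.* Let $j\le K$ be the number of such singular values. Splitting $Y$ at the threshold gives
$$|\operatorname{tr}(Z^*Y)|\le(2\Lambda^2)^{-1}K^{3/4}\|Z\|_4+j^{1/4}\|Y\|_2\|Z\|_4.$$
Taking expectations and using Hölder's inequality yields $\mathbb Ej\ge K/(16\Lambda^7)$. ∎

We mix vectors using random phases and Fourier transforms, as in constructions of unitary designs [NHMW]. A *phase matrix* is a diagonal matrix $\Theta$ on $[m]^k$ with entries $\Theta_x=\prod_{i<j}w_{ij}(x_i,x_j)$. All values $w_{ij}(\cdot,\cdot)$ are independent and uniform on the unit circle.

The mean of $\Theta_x\bar\Theta_y$ is $\mathbf 1[x=y]$. The mean of $\Theta_x\Theta_y\bar\Theta_{x'}\bar\Theta_{y'}$ is $1$ if $\{x,y\}=\{x',y'\}$ and $0$ otherwise, because an unordered pair of tuples is determined by its projections to pairs of coordinates. So if $L$ and $R$ have rows $l_x$ and $r_x$, then
$$\mathbb E\|L^T\Theta R\|_2^2=\sum_x|l_x|^2|r_x|^2,\qquad\mathbb E\|L^T\Theta R\|_4^4\le\|R\|^2\sum_x|l_x|^4|r_x|^2+\|L\|^2\sum_x|l_x|^2|r_x|^4.\tag{6.1}$$

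In proving Proposition 6.1 we may ignore the condition $\|P\|\le1$, since we can divide $P$ by a power of $n$.

### 6.3 Proof of Proposition 6.1 for rigid shapes

**Lemma 6.3.** *For every frame $R$ of width $K$, there are disjoint sets $I_1,\dots,I_k\subseteq[n_0]$ of size $m$ such that the rows of $R$ in $I_1\times\dots\times I_k$ form a matrix with at least $Kn^{-o(1)}$ singular values above $n^{-1}$.*

*Proof.* We treat right frames; left frames are right frames for $\alpha^T$. For $T\subseteq[k]$, let $\mathcal D_T$ keep the entries $(A,A')$ of a matrix for which $a_i=a_i'$ for all $i\in T$, and set the others to $0$. This is an orthogonal projection which preserves positivity and trace. Let $Z$ minimize
$$\|R-Z\|_2^2+\sum_{T\ne\emptyset}\delta^{-|T|}\|\mathcal D_T(ZZ^*)\|_2^2.\tag{6.2}$$
Comparison with $Z=0$ shows that the minimum is at most $K$. Differentiating gives
$$R=(I+B)Z,\qquad B=\sum_{T\ne\emptyset}B_T,\qquad B_T=2\delta^{-|T|}\mathcal D_T(ZZ^*).$$
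Thus $\|Z\|\le1$, and both $\operatorname{tr}B_T$ and $\|B_T\|_2^2$ are $O(\delta^{-k}K)$.

Let $E=B(I+B)^{-1}$, so that $R=Z+ER$ and $E^2\preceq B$. By (3.2),
$$\|EM_0E\|_2^2\le\operatorname{tr}(BM_0BM_0^T)\prec K\big(\delta^{-2k}n^{-b}+\delta^{-k}n^{-1/2}\big),$$
and the last factor is polynomially small. On the other hand, $R^*M_0R=zI+O(1/n)$. Therefore
$$\tfrac r2\sqrt K\le\|R^*M_0R\|_2\le\|EM_0E\|_2+2\|M_0\|\|Z\|_2.$$
As $\|M_0\|\prec1$, we conclude that $\operatorname{tr}(Z^*R)\ge\|Z\|_2^2\ge Kn^{-o(1)}$.

Now choose the sets $I_i$ at random, and let $\chi$ restrict to their product. A tuple lies in the product with probability $p=\Theta(\delta^k)$. Two tuples which agree exactly on $T$ both lie in it with probability $O(\delta^{2k-|T|})$. By (6.2),
$$\mathbb E\|\chi Z\|_4^4\le Cp^2\sum_{T\subseteq[k]}\delta^{-|T|}\|\mathcal D_T(ZZ^*)\|_2^2\le2Cp^2K.$$
Apply Lemma 6.2 to $\chi R/\sqrt p$ and $\chi Z/\sqrt p$. ∎

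Let $\chi_L$ and $\chi_R$ be the restrictions given by Lemma 6.3 for $L$ and $R$, and identify each product of sets with $[m]^k$. There are $K'\ge Kn^{-o(1)}$ and $K\times K'$ matrices $C_L,C_R$ of norm at most $n$ such that $L'=\chi_LLC_L$ and $R'=\chi_RRC_R$ have orthonormal columns.

Let $\mathcal F$ be the unitary Fourier transform on $\mathbb Z_m^k$, and let $\Theta,\Theta_1,\Theta_2$ be independent phase matrices. Put
$$W=\Theta_1\mathcal F\Theta\mathcal F\Theta_2,\qquad v=K'/m^k.$$
The norm of each row of $\mathcal F\Theta_2R'$ has second moment $v$ and fourth moment at most $2v^2$. The same holds, independently, for $\mathcal F\Theta_1L'$. By (6.1), the matrix $Y=v^{-1/2}L'^TWR'$ satisfies $\mathbb E\|Y\|_2^2=K'$ and $\mathbb E\|Y\|_4^4\le4K'$. By Lemma 6.2 with $Z=Y$, the matrix $P=\chi_L^TW\chi_R$ has the required singular values for some choice of phases.

It remains to realize $P$ by a wire. Fix a perfect matching of $\alpha$, and put all-ones matrices on the other edges. A piece then applies any tensor product of $m\times m$ matrices, followed by a fixed permutation of the coordinates. Boundedly many further pieces undo this permutation.

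Next, put identity matrices on the matching and an arbitrary matrix on one other edge. This applies any diagonal matrix $w(x_i,x_j)$, where $i$ and $j$ are adjacent in the graph obtained by contracting the matching. That graph is connected.

Conjugating such diagonal matrices by Fourier transforms gives the maps $x_j\mapsto x_j\pm x_i$. Three of these and a sign change exchange the coordinates $i$ and $j$. So we can apply $w(x_i,x_j)$ for every pair $i,j$. Hence $W$ is a product of a number of pieces depending only on $\alpha$, and we pad this number to $\ell-2$.

Finally, the first piece realizes $\chi_L^T$, with the coordinates of $[m]^k$ ordered by the matching. The matching edge at the $i$th terminal carries a bijection from $I_i$ to $[m]$, and the other edges at that terminal carry the indicator of $I_i$. The last piece realizes $\chi_R$ in the same way. ∎

### 6.4 Proof of Proposition 6.1 for the Z-shape

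Put $\rho=DX_2R$, where $R$ is extended by zero to the pairs $(p,p)$. By (4.1), $\|zR-\Pi X_1\rho\|\prec n^{-1/2}$. So all $K$ singular values of $\rho$ are $n^{\pm o(1)}$. Definition 5.1 gives
$$L^TPR=(QS\rho)^T\Theta(Q\rho)+(Q\rho)^T\Theta(QS\rho).\tag{6.3}$$

For a pair $W=(W_1,W_2)$ of subspaces of $\mathbb C^{n_0}$, let $E_W$ project onto $W_1\otimes\mathbb C^{n_0}+\mathbb C^{n_0}\otimes W_2$. Take the partial trace of $\rho\rho^*$ onto coordinate $i$, and let $W_i$ be the span of its eigenvectors with eigenvalue above $m$. Then $\dim W_i\prec K/m$. Put $Z=(I-E_W)\rho$. Both partial traces of $ZZ^*$ have norm at most $m$.

**Lemma 6.4.** $\|Z\|_2^2\ge Kn^{-o(1)}$.

*Proof.* Let $b_1,b_2,c_1,c_2\succeq0$. Put $\mathbf b=b_1\otimes I+I\otimes b_2$, and define $\mathbf c$ in the same way. Then
$$\operatorname{tr}(\mathbf bD\mathbf cD)\prec n\max_i\operatorname{tr}b_i\,\max_{j,p}c_j(p,p)+\sqrt n\max_i\|b_i\|_2\max_j\|c_j\|_2.\tag{6.4}$$
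Indeed, a term with $i=j$ equals $\sum_{p,p'}b_i(p',p)c_i(p,p')(G^2)_{pp'}$. The entries of $G^2$ are $\prec n$ on the diagonal and $\prec\sqrt n$ off it. A term with $i\ne j$ equals $\sum_{p,p'}b_i(p,p)G_{pp'}^2c_j(p',p')$.

Suppose that $\|Z\|_2\le n^{-c}\sqrt K$ for a fixed $c>0$. Write $\approx$ for equality up to $n^{-c'}\sqrt K$ in $\|\cdot\|_2$, where $c'>0$ depends only on $b$ and $c$. Then $\rho\approx E_W\rho$. Also $\|(I-\Pi)X_1E_W\|_2^2\prec K/m$. Hence
$$z\rho\approx DX_2\Pi X_1\rho\approx DX_1X_2\rho.\tag{6.5}$$

Let $b_i$ project onto $W_i$ and let $c_i=Xb_iX$. Then $E_W\preceq\mathbf b$ and $X_1X_2E_WX_1X_2\preceq\|X\|^2\mathbf c$. Let $B$ be the set of $p$ such that $c_i(p,p)>\delta^2$ for some $i$. Then $|B|\prec K/(\delta^3n)$. Let $E$ project onto the pairs which avoid $B$.

Apply (6.4) with the rows and columns in $B$ removed from $c_1$ and $c_2$. This gives
$$\|E_WEDX_1X_2E_W\|_2^2\prec K\big(\delta+n^{-1/2}\delta^{-1}\big).$$
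By (6.5) and $\rho\approx E_W\rho$, it follows that $z\operatorname{tr}(\rho^*E\rho)=O(n^{-c'}K)$. So $\rho\approx(I-E)\rho$.

Now $I-E=E_{W'}$ for $W'=(\mathbb C^B,\mathbb C^B)$. The matrices $c_i$ associated with $W'$ have diagonal entries $\prec|B|/n$. A second use of (6.4) gives
$$\|E_{W'}DX_1X_2E_{W'}\|_2^2\prec|B|^2+\sqrt n\,|B|\prec K\big(n^{-b}\delta^{-6}+n^{-1/2}\delta^{-3}\big).$$
Since $\delta=n^{-b/10}$, (6.5) yields $\rho\approx0$. This contradicts the lower bound on the singular values of $\rho$. ∎

Let $g_0,h_0$ be $m\times n_0$ matrices of independent complex Gaussians of variance $1/m$, and put $Q_0=g_0\otimes h_0$. Then $\mathbb EQ_0^*Q_0=I$ and $\operatorname{tr}(Z^*\rho)=\|Z\|_2^2$. Since $K\le m^2$, Wick's formula gives
$$\mathbb E\|Q_0Z\|_4^4=\|ZZ^*\|_2^2+\frac{\|\operatorname{tr}_1ZZ^*\|_2^2+\|\operatorname{tr}_2ZZ^*\|_2^2}m+\frac{\|Z\|_2^4}{m^2}\prec K.$$
By Lemmas 6.2 and 6.4, we can fix $g_0,h_0$, with entries at most $n$, such that $Q_0\rho$ has $K'\ge Kn^{-o(1)}$ singular values above $n^{-o(1)}$.

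Stack $g_0$ and $h_0$ into a $2m\times n_0$ matrix $f$. Then $(f\otimes f)\rho$ contains $Q_0\rho$ as a submatrix. So $\rho'=(f\otimes f)\rho\,C_0$ has $K'$ orthonormal columns for some $C_0$ of norm $n^{o(1)}$.

Take $g=g_1f$ and $h=h_1f$, where $g_1,h_1$ are independent $2m\times2m$ complex Gaussian matrices of variance $1/(2m)$. Let $\Theta$ be a phase matrix on $[2m]^2$, and put $v=K'/(2m)^2$. Let $l_x$ and $r_x$ be the rows of $(g_1\otimes h_1)S\rho'$ and $(g_1\otimes h_1)\rho'$. By (6.3),
$$Y:=v^{-1/2}C_0^TL^TPRC_0=v^{-1/2}\sum_x\Theta_x\,(l_xr_x^T+r_xl_x^T).$$

We have $\|lr^T+rl^T\|_2^2\ge2|l|^2|r|^2$. Wick's formula writes $\mathbb E|l_x|^2|r_x|^2$ as $v^2$ plus traces of products of two positive semidefinite matrices. Hence $\mathbb E\|Y\|_2^2\ge2K'$.

All fixed moments of $\|g_1\|$, $\|h_1\|$, $|l_x|/\sqrt v$ and $|r_x|/\sqrt v$ are bounded. So (6.1) gives $\mathbb E\|Y\|_2^2+\mathbb E\|Y\|_4^4=O(K')$. Lemma 6.2, with $Z=Y$, now gives the required wire with probability bounded below. We may therefore also require all entries of $g_1$ and $h_1$ to be at most $n$. ∎

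## Appendix A: Surviving Walks Follow the Wire

Throughout this appendix, $\alpha$ is rigid.

**Lemma A.1.** *If a set $T$ of at most $k$ vertices separates the two end layers of a strip, then $T$ is a layer.*

*Proof.* Suppose not. Follow the vertices reachable from the first layer by forward paths avoiding $T$. In the first layer which meets $T$, they form a nonempty proper subset. Passing to neighbors increases their number at the next step, and never decreases it afterwards. We lose at most $k$ vertices to $T$ in total, so some path reaches the last layer. ∎

**Lemma A.2.** *Let $\ell$ be large in terms of $\alpha$. Suppose that a nonzero term in the proof of Proposition 5.2 uses every edge of $\Gamma=\alpha^\ell$ exactly once as a label. Then $j=\ell$, the set $\mathcal Y$ consists of all intermediate layers, and the types and labels are the identity.*

*Proof.* The *level* of a position in $\mathcal Y$ is the layer of its type. Let $\mathcal Y_h$ be the set of positions at level $h$, for $1\le h\le\ell-1$. Every type occurs, so $|\mathcal Y_h|\ge k$.

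*Most levels have exactly $k$ positions.* Exactly $2d$ edges leave $\mathcal Y$. Every piece of $\alpha^j$ is connected and meets $\mathcal Y$, so at most $2d$ pieces are not contained in $\mathcal Y$. By counting edges, at most $\ell$ pieces are contained in it. Thus $j\le\ell+2d$ and $|\mathcal Y|\le k(\ell-1)+2dk$. We can therefore choose $h\le2dk+1$ and $h'\ge\ell-2dk-1$ with $|\mathcal Y_h|=|\mathcal Y_{h'}|=k$.

*One piece is mapped identically.* Let $T$ be the union of the levels strictly between $h$ and $h'$. All its outside neighbors lie in $\mathcal Y_h\cup\mathcal Y_{h'}$, and this set meets at most $4k$ pieces. As $T$ is large, it contains a whole piece. It avoids the end layers, so $\mathcal Y_h\cup\mathcal Y_{h'}$ separates that piece from both ends. By Lemma A.1, these $2k$ vertices form two layers. The layers strictly between them form a connected graph, so they lie in $T$.

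Consider the piece just after the first of these two layers. Levels within it differ by less than $2k$, so its left layer is either $\mathcal Y_h$ or $\mathcal Y_{h'}$. Its $d$ edges then carry all $d$ labels of one piece of $\Gamma$. So the types define an automorphism of $\alpha$. In the second case this automorphism would exchange the sides, which is impossible. Hence the piece is mapped identically onto the piece of $\Gamma$ between layers $h$ and $h+1$.

*The identity propagates.* Suppose a piece is mapped identically. The $d$ edges of the piece to its left have labels incident to the image of their common layer. The labels to the right of that image are already used, so these edges carry exactly the $d$ labels to its left.

If those labels join inner vertices, the types again define an automorphism of $\alpha$, which is the identity. Otherwise the labels end at terminals. Then the next layer avoids $\mathcal Y$, so it is the end layer of $\alpha^j$. The same argument works to the right. Hence $j=\ell$ and all types are the identity.

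It remains to check the labels in the two end pieces. Suppose an edge at the $i$th position of an end layer has a label at terminal $i'$. Since the term is nonzero, the old vertex at that position lies in $I_{i'}$. These sets are disjoint, so $i'$ depends only on $i$. All labels are used, so $i\mapsto i'$ is a permutation. It gives an automorphism of $\alpha$ fixing the other side, and hence $i'=i$. ∎
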